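\documentclass[12pt,oneside]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{axiom}[thm]{Axiom}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\res}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\renewcommand{\tilde}{\widetilde}

\title{Multiple Dirichlet Series Beyond Affine Weyl Groups}
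\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a simply-laced Dynkin diagram, and let $Z$ be a quadratic multiple Dirichlet series of type $\Gamma$ over $\F_q(t)$. In finite and affine type, Whitehead showed that the local and global coefficients of $Z$ can both be made polynomials in $q$, and he asked how far this extends. We prove that it extends to no other diagram. For every indefinite $\Gamma$, including all hyperbolic diagrams, and for every polynomial choice of $p$-part, the global coefficients span an infinite-dimensional vector space over $\C(q)$. The same holds for the $p$-part of the axiomatic series of Diaconu-Pa\c{s}ol and Sawin. This $p$-part is not a Chinta-Gunnells average, even up to a correction factor, so the axiomatic series cannot satisfy the Eisenstein conjecture in its expected form. The proof identifies the extreme Hodge component of each coefficient with a space of holomorphic forms on a double cover of configuration space, and uses multiplier ideals to construct such forms in infinitely many degrees.
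\end{abstract}

\tableofcontents

\chapter{Introduction}

\section{Motivations}

This paper determines which quadratic multiple Dirichlet series over $\F_q(t)$ have coefficients that are polynomials in $q$, and shows that all the others are infinitely far from having this property.

Let $\Gamma$ be a finite graph on the vertices $1,\ldots,r$, without loops or multiple edges, and let $q\equiv 1 \bmod 4$. To a first approximation, the series of type $\Gamma$ is
\begin{equation}\label{rough}
Z(x_1,\ldots,x_r)=\sum_{f_1,\ldots,f_r\in\F_q[t]\text{ monic}}\ \prod_{\text{edges }ij}\res{f_i}{f_j}\,x_1^{\deg f_1}\cdots x_r^{\deg f_r}.
\end{equation}
When $\Gamma$ is a star with $k$ leaves, this series generates the $k$th moment of quadratic L-functions. The star is of finite type for $k\le 3$, affine for $k=4$, and indefinite for $k\ge 5$. To obtain functional equations, one must reweight the terms in which $f_1\cdots f_r$ is not squarefree. The weights at powers of a single prime form the \emph{$p$-part} of the series.

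There are two ways to choose the $p$-part. The first is to average over the Weyl group, as in Chinta and Gunnells \cite{CG} and Lee and Zhang \cite{LZ}. Patnaik and Pusk\'as \cite{PaPu} showed that such averages, times a correction factor, are the Whittaker functions of metaplectic Kac-Moody groups. These are the $p$-parts predicted by the Eisenstein conjecture, and their coefficients are polynomials in $q^{\pm1}$. The second way is to impose axioms, chiefly a duality between the $p$-part and the global series. This approach is due to Diaconu and Pa\c{s}ol \cite{DP}, and Sawin \cite{Sa} proved that a general form of the axioms has a unique solution for every $\Gamma$. Its functional equations are established in \cite{W1,SW}.

In finite type the two constructions agree. In affine type, Whitehead \cite{W1,W2} proved that the axiomatic series has polynomial coefficients and differs from the average by a series in one variable. For $\tilde D_4$, Diaconu, Pa\c{s}ol and Popa \cite{DPP} found this factor and continued the series to the Tits cone. On the other hand, for the star with ten leaves and $q$ prime, one coefficient of the axiomatic series is
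\begin{equation}\label{tau}
42q^8-q^2\tau(q),
\end{equation}
where $\tau$ is Ramanujan's function. This is computed in \cite{DP} from a formula of Birch \cite{Bi}, and it is noted there that polynomiality fails already for nine leaves.

Whitehead asked for the simplest Weyl groups at which nonpolynomial coefficients become unavoidable, and suggested that hyperbolic groups might still give polynomials \cite[Sections 1.2, 1.3]{W1}. The question matters because the affine theory rests on closed formulas. If they persisted in hyperbolic type, one could hope to treat the fifth moment in the same way. Recently Popa and Walsh \cite{PoWa} expanded the global series in terms of twisted averages. They asked for explicit formulas for the coefficients of this expansion, and for the relation between the two constructions for stars with more than four leaves. To our knowledge, it has not been decided whether the coefficients are polynomials for the five-leaf star or for $E_{10}$.

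\section{Methods and Main Results}

Call $\Gamma$ \emph{tame} if each of its components is of finite or affine type, and \emph{wild} otherwise. For $a\in\Z_{\ge0}^r$, let $c_a(q)$ be the coefficient of $\x^a$ in the global series and $h_a(q)$ the corresponding coefficient of the $p$-part. Our main result, Theorem \ref{main}, is as follows.

\begin{quote}
\emph{Let $\Gamma$ be wild. For any $p$-part with polynomial coefficients, the functions $c_a(q)$ span an infinite-dimensional vector space over $\C(q)$. For the axiomatic series, both the $c_a(q)$ and the $h_a(q)$ span infinite-dimensional spaces.}
\end{quote}

Thus Whitehead's four axioms have a solution exactly when $\Gamma$ is tame. In the wild case, adjoining $\tau(q)$, or any finite list of functions, does not suffice to express the coefficients as linear combinations over $\C(q)$. The first assertion does not assume functional equations or duality, so no other polynomial choice of weights can avoid it. The span is unchanged when $Z$ is multiplied by an invertible series with coefficients in $\C(q)$, so after matching normalizations the theorem also applies to the coefficients in the Popa-Walsh expansion. Finally, we prove in Corollary \ref{eis} that the axiomatic $p$-part of a wild diagram is never an average times a correction factor, however that factor depends on $q$.

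The proof has two parts. In the first, we regard each coefficient as a combination of traces of Frobenius, and attach to it a Hodge polynomial. Its \emph{level} is the largest value of $|k-k'|$ among the Hodge types $(k,k')$ which occur. Polynomials in $q$ have level $0$, and $\tau$ has level $11$. We show that $c_a$ has level at most $n-2$, where $n=a_1+\cdots+a_r\ge2$, and that the weights at higher prime powers cannot affect whether this bound is attained. It is attained when a certain double cover of the space of $n$ colored points on the line, modulo affine transformations, carries an invariant holomorphic form of top degree. Such forms correspond to polynomials of degree
\[
1-\tfrac12\Big(n+\sum_i a_i^2-\sum_{\text{edges }ij}a_ia_j\Big)
\]
which vanish to prescribed orders along the diagonals. For tame $\Gamma$ and $n\ge 2$, this degree is negative.

The second part constructs these polynomials for wild $\Gamma$. A descent lemma shows that any symmetric polynomial which violates one of the vanishing conditions yields a holomorphic form, on a minimal set of points where a condition fails. Applied to the polynomial $1$, this gives a first nonpolynomial coefficient. For the fifth moment it has $a=(13;6,6,6,6,6)$ and level $41$. To get infinitely many, we need polynomials that satisfy all the conditions on small sets of points but violate one on a large set. We obtain them as approximate fractional powers of a resultant, using Nadel vanishing.

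Several of the tools are borrowed. The passage from point counts to Hodge numbers follows Katz \cite{Ka}; the same principle underlies the classification of polynomial point counts for $\mathcal M_{g,n}$, completed by Payne and Willwacher \cite{PaWi}. The recursion relating $c_a$ and $h_a$ is that of \cite{DP,Sa}. Testing square-integrability along diagonals is the method of Ramadas \cite{Ra}, Looijenga \cite{Lo} and Belkale \cite{Be} in their work on conformal blocks. For stars, our first examples lie at the threshold of $4g+6$ marked points found by Schwarz \cite{Sc} and Barros and Mullane \cite{BM} for the Kodaira dimension of moduli of pointed hyperelliptic curves.

\section{Further Directions}

We neither prove nor disprove meromorphic continuation to the Tits cone, which Diaconu and Twiss \cite{DT} conjecture for stars. Our theorem shows that a proof in wild type cannot go through product formulas in $q$ and $\x$ like those of the affine theory.

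We detect only the extreme Hodge component of each coefficient. Nonpolynomial coefficients of smaller height may exist, and it would be interesting to find the first one for the five-leaf star. We also do not know whether the coefficients of a wild series generate an algebra of infinite transcendence degree, or what happens when the characteristic is held fixed. Finally, the descent lemma uses the fact that all exponents are half-integers. Characters of higher order will need a new argument.

\section{Background and Notation: Root Lattices}\label{lattices}

We write $i\sim j$ when the vertices $i$ and $j$ are adjacent. Let $\Lambda=\Z^r$, with basis $e_1,\ldots,e_r$, and let $\Lambda^+=\Z_{\ge0}^r$, ordered coordinatewise. The height of $a\in\Lambda$ is $|a|=\sum a_i$. Put
\begin{equation}
T(a)=\sum_i a_i^2-\sum_{\text{edges }ij}a_ia_j,\qquad (a,b)=T(a+b)-T(a)-T(b).
\end{equation}
The matrix $((e_i,e_j))$ is the Cartan matrix of $\Gamma$. The function
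\begin{equation}
\phi(a)=\frac{T(a)+|a|}{2}-1\ \in\ \tfrac12\Z
\end{equation}
will govern everything below. If $a\in\Lambda^+$ has height $2$, then $\phi(a)$ is $2$ for $a=2e_i$, is $\frac12$ for the sum of two adjacent vertices, and is $1$ otherwise. Direct computation gives
\begin{equation}\label{average}
\phi(a-e_i)=\phi(a)-\tfrac12(a,e_i),\qquad \sum_i a_i\,\phi(a-e_i)=(|a|-2)(\phi(a)+1).
\end{equation}

We use the following standard facts \cite[Chapter 4]{Kac}. The graph is tame if and only if $T$ is positive semidefinite. If $\Gamma_0$ is an affine diagram, the vectors supported on $\Gamma_0$ with $T=0$ are the multiples of a vector $\delta$ with positive coordinates on $\Gamma_0$, and $T(b+\delta)=T(b)$ for $b$ supported on $\Gamma_0$. There is a vertex $j$ with $\delta_j=1$, and $T$ is positive definite on $\Gamma_0\setminus\{j\}$. Since we allow no multiple edges, $|\delta|\ge3$.

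A connected graph which is not of finite type has an induced affine subgraph: an induced cycle if it is not a tree, and a subtree $\tilde D_n$ or $\tilde E_n$ if it is. Hence \emph{every wild graph has an induced affine subgraph $\Gamma_0$ and a vertex outside $\Gamma_0$ adjacent to some vertex of $\Gamma_0$.}

\section{Background and Notation: Traces of Frobenius}\label{traces}

Let $\cF$ be the ring of complex-valued functions on the prime powers $q\equiv1\bmod4$, where two functions are identified if they agree outside finitely many characteristics. It is an algebra over $\C(q)$. All spans are taken in $\cF$.

Fix a prime $\ell$ and an embedding $\Q_\ell\subset\C$. Call an irreducible representation $V$ of $\mathrm{Gal}(\overline\Q/\Q)$ \emph{motivic of weight $w$} if it is a subquotient of $H^{w+2m}(X_{\overline\Q},\Q_\ell)(m)$ for a smooth projective variety $X$ over $\Q$ and some $m\in\Z$. Outside finitely many characteristics, the geometric Frobenius $\Frob_q$ acts on $V$ with eigenvalues of absolute value $q^{w/2}$ \cite{De}. Let $\cR\subset\cF$ be the $\C$-span of the functions $t_V(q)=\Tr(\Frob_q|V)$. It is a ring, by the K\"unneth formula, and it contains $q^{\pm1}$.

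By Faltings \cite{Fa}, $V$ is Hodge-Tate at $\ell$, so $V\otimes\C_\ell\cong\bigoplus_k\C_\ell(-k)^{m_k}$. For $H^w(X_{\overline\Q},\Q_\ell)$ the multiplicity $m_k$ is $\dim H^{w-k}(X,\Omega^k)$, compatibly with automorphisms of $X$. Put $E(V)=\sum_k m_ku^kv^{w-k}$.

\begin{lemma}\label{hodge}
The rule $t_V\mapsto E(V)$ defines a $\C$-algebra homomorphism $E:\cR\to\C[u^{\pm1},v^{\pm1}]$ with $E(q)=uv$. If $F\in\cR$ and $d\ge1$, then $q\mapsto F(q^d)$ lies in $\cR$, and its image is $E(F)(u^d,v^d)$.
\end{lemma}

\begin{proof}
Suppose that $\sum\lambda_Vt_V=0$ in $\cF$. Expanding in a basis of $\C$ over $\Q_\ell$, we may assume that $\lambda_V\in\Q_\ell$. By Chebotarev's theorem, the Frobenius classes of the primes $p\equiv1\bmod4$ outside any finite set are dense in the Galois group of $\Q(i)$. By continuity and linear independence of irreducible characters, $\sum\lambda_V[V]$ vanishes in the Grothendieck group of representations of that group, tensored with $\Q_\ell$. Weights and Hodge-Tate multiplicities are additive and can be read off after this restriction. Thus $\sum\lambda_VE(V)=0$, and $E$ is well defined.

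Weights and Hodge-Tate decompositions are compatible with tensor products and exterior powers. The first gives multiplicativity. The second gives the last assertion, since Newton's identities express $\Tr(\Frob_q^d|V)$ in terms of traces on exterior powers.
\end{proof}

For $F\in\cR$, let $E_N(F)$ be the sum of the terms $u^kv^{k'}$ of $E(F)$ with $k-k'=N$. Define the \emph{level} $\lev F$ as the largest $|N|$ with $E_N(F)\neq0$, or $-\infty$ if there is none. Then
\begin{equation}\label{levelrules}
\lev(FF')\le\lev F+\lev F',\qquad \lev F(q^d)= d\,\lev F(q).
\end{equation}
Multiplication by a nonzero polynomial in $q$ preserves the level. Therefore \emph{elements of $\cR$ with distinct finite levels are linearly independent over $\C(q)$.}

If $Y$ is any variety over $\Q$ of dimension at most $d$, then resolution of singularities and excision show that each irreducible subquotient of $H^i_c(Y_{\overline\Q},\Q_\ell)$ occurs in the cohomology of a smooth projective variety of dimension at most $d$. So it is motivic, and its trace has level at most $d$.

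\chapter{Weights and Coefficients}

\section{The Axioms}

A \emph{system of weights} is a family of functions $h_b(q)$, for $b\in\Lambda^+$, with $h_0=h_{e_i}=1$. For a prime $\pi\in\F_q[t]$ we set $H(\pi^{b_1},\ldots,\pi^{b_r})=h_b(q^{\deg\pi})$. We extend $H$ to all tuples of monic polynomials by twisted multiplicativity: if $f_1\cdots f_r$ and $g_1\cdots g_r$ are coprime, then
\begin{equation}\label{twisted}
H(f_1g_1,\ldots,f_rg_r)=H(f_1,\ldots,f_r)\,H(g_1,\ldots,g_r)\prod_{i\sim j}\res{f_i}{g_j},
\end{equation}
with the product over ordered pairs of adjacent vertices. The coefficients, the global series and the $p$-part are
\begin{equation}
c_a(q)=\sum_{\deg f_i=a_i}H(f_1,\ldots,f_r),\qquad Z=\sum_ac_a(q)\,\x^a,\qquad Z_p=\sum_ah_a(q)\,\x^a .
\end{equation}

We call the system \emph{polynomial} if every $h_b$ lies in $\C[q,q^{-1}]$. We call it \emph{axiomatic} if for each $b$ and $q$ there are finitely many $m_j\in\C$ and $\gamma_j\in\C^\times$ with the following two properties.

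\begin{axiom}[Local to Global Principle]\label{lg}
For all $d\ge1$,
\[
h_b(q^d)=\sum_jm_j\gamma_j^d,\qquad c_b(q^d)=\sum_jm_j\big(q^{|b|}/\overline{\gamma_j}\big)^d.
\]
\end{axiom}

\begin{axiom}[Dominance]\label{dom}
If $|b|\ge2$, then $|\gamma_j|<q^{(|b|-1)/2}$ for all $j$.
\end{axiom}

A solution of the four axioms of \cite[Section 2.1]{W1} is an axiomatic system in which all $h_b$ and $c_b$ are polynomials in $q$. We quote two existence theorems.

\begin{thm}[Sawin {\cite[Theorem 1.1]{Sa}}]
Every graph has an axiomatic system of weights.
\end{thm}

\begin{thm}[Whitehead \cite{W1,W2}]\label{tame}
If $\Gamma$ is tame, the four axioms have a solution.
\end{thm}

The finite types are treated in \cite[Section 3.1]{W1}, the affine types other than $\tilde A_n$ with $n$ even in the main theorem of \cite{W1}, and type $\tilde A_n$ in \cite{W2}. For a disconnected graph one multiplies the series of the components. The axiomatic system is unique, by the recursion recalled in the proof of Proposition \ref{axlead}. We can now state the main theorem.

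\begin{thm}\label{main}
Let $\Gamma$ be wild.
\begin{enumerate}
\item For every polynomial system of weights, the coefficients $c_a$ lie in $\cR$ and have unbounded level.
\item For the axiomatic system, the $h_a$ and the $c_a$ lie in $\cR$, and each of these families has unbounded level.
\end{enumerate}
Each of the three families spans an infinite-dimensional vector space over $\C(q)$. In particular, the four axioms have a solution if and only if $\Gamma$ is tame.
\end{thm}

\section{A Decomposition by Factorization Type}\label{types}

Write a tuple $(f_1,\ldots,f_r)$ as $\prod_s\pi_s^{b_s}$, with distinct primes $\pi_s$ and nonzero vectors $b_s\in\Lambda^+$. Its \emph{type} $\tau$ is the multiset of pairs $(b_s,d_s)$, where $d_s=\deg\pi_s$. Its degree is $a=\sum d_sb_s$, and its number of distinct roots is $k=\sum d_s$. By (\ref{twisted}) and quadratic reciprocity,
\begin{equation}\label{decomp}
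c_a(q)=\sum_{\tau\text{ of degree }a}S_\tau(q)\prod_sh_{b_s}(q^{d_s}),\qquad
S_\tau(q)=\sum_{\text{tuples of type }\tau}\ \prod_{s<s'}\res{\pi_s}{\pi_{s'}}^{(b_s,b_{s'})}.
\end{equation}
The sums $S_\tau$ do not depend on the weights. There is one type with $k=1$, and it contributes $qh_a(q)$.

\begin{lemma}\label{strata}
If $k\ge2$, then $S_\tau\in\cR$ and $\lev S_\tau\le k-2$.
\end{lemma}

\begin{proof}
Take variables $t_1,\ldots,t_k$, and attach the vector $b_s$ to $d_s$ of them for each $s$. Let $b(\mu)$ be the vector attached to $t_\mu$, and number the variables so that equal vectors are consecutive. Let $G$ be the group of permutations preserving the vectors. It is a product of symmetric groups, and $\tau$ determines the conjugacy class of an element $\sigma\in G$ with cycles of lengths $d_s$. Put
\[
\Phi(t)=\prod_{\substack{\mu<\nu\\ (b(\mu),b(\nu))\text{ odd}}}(t_\mu-t_\nu).
\]
This is $G$-invariant, because $(b,b)$ is always even. Let $\chi$ be the quadratic character of $\F_q^\times$. The residue symbol of two monic polynomials is $\chi$ of their resultant, and $\chi(-1)=1$. Hence
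\[
S_\tau(q)=\frac1{|C_G(\sigma)|}\sum_t\chi(\Phi(t)),
\]
where $C_G(\sigma)$ is the centralizer and $t\in\overline\F_q^{\,k}$ runs over points with distinct coordinates and $t_\mu^q=t_{\sigma(\mu)}$.

If $\deg\Phi$ is odd, scaling $t$ by a nonsquare shows that $S_\tau=0$. If $\deg\Phi$ is even, the affine group acts freely on the variety
\[
\{(t,y): t_\mu\ne t_\nu\text{ for }\mu\ne\nu,\ y^2=\Phi(t)\}
\]
by $(t,y)\mapsto(\lambda t+\lambda',\lambda^{\deg\Phi/2}y)$. The quotient $Y$ is smooth of dimension $k-2$, being isomorphic to the slice $t_1=0$, $t_2=1$. The group $G$, acting trivially on $y$, and the involution $y\mapsto-y$ both commute with the affine group, so they act on $Y$. By Lang's theorem, each fixed point of a twisted Frobenius on $Y$ lies under exactly $q(q-1)$ fixed points. The trace formula now gives, outside finitely many characteristics,
\begin{equation}\label{traceformula}
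S_\tau(q)=\frac{q(q-1)}{|C_G(\sigma)|}\sum_i(-1)^i\Tr\big(\sigma^{-1}\Frob_q\,\big|\,H^i_c(Y_{\overline\Q},\Q_\ell)^-\big).
\end{equation}
The superscript denotes the $(-1)$-eigenspace of the involution. The irreducible representations of $G$ are defined over $\Q$. Decomposing under $G$ therefore writes each trace in (\ref{traceformula}) as a rational combination of traces of $\Frob_q$ on subrepresentations of $H_c^i(Y_{\overline\Q},\Q_\ell)$. These have level at most $k-2$.
\end{proof}

\chapter{Holomorphic Forms}

\section{Admissible Polynomials}

Fix $a\in\Lambda^+$ of height $n\ge3$. Take variables $t_1,\ldots,t_n$, of which $a_i$ have color $i$, numbered so that equal colors are consecutive. Let $G_a$ be the group of permutations preserving the colors. Let $\Delta$ be the product of $t_\mu-t_\nu$ over pairs $\mu<\nu$ of equal color, and $\Phi$ the product over pairs $\mu<\nu$ of adjacent colors.

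For a set $I$ of at least two indices, let $\beta(I)\in\Lambda^+$ count its colors. For a polynomial $P\ne0$, let $\ord_IP$ be the largest $d$ such that $P$ lies in the $d$th power of the ideal $(t_\mu-t_\nu:\mu,\nu\in I)$. This is a valuation, and we extend it to rational functions. Counting pairs gives
\begin{equation}\label{phicount}
\phi(\beta(I))=|I|-1+\ord_I\Delta-\tfrac12\ord_I\Phi .
\end{equation}
In particular, $\phi(a)$ is an integer exactly when $\deg\Phi$ is even. Define
\begin{equation}
\epsilon_I(P)=\phi(\beta(I))+\ord_IP\ \in\ \tfrac12\Z .
\end{equation}

\begin{defn}
A nonzero polynomial $P(t_1,\ldots,t_n)$ is \emph{admissible of type $a$} if it is invariant under $G_a$ and under simultaneous translation of the variables, is homogeneous of degree $-\phi(a)$, and satisfies $\epsilon_I(P)>0$ whenever $2\le|I|<n$. The admissible polynomials, together with $0$, form a vector space $\cS_a$. We put $s_a=\dim\cS_a$.
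\end{defn}

Thus $s_a=0$ unless $-\phi(a)$ is a nonnegative integer. Suppose that $\deg\Phi$ is even, and let $Y_a$ be the quotient of $y^2=\Phi(t)$ constructed in Lemma \ref{strata}. Choose a smooth projective compactification $\overline Y_a$ over $\Q$ to which $G_a$ and the involution extend.

\begin{prop}\label{forms}
The $G_a$-invariant part of $H^0(\overline Y_{a,\C},\Omega^{n-2})^-$ is isomorphic to $\cS_a$.
\end{prop}

\begin{proof}
Let $\PP$ be the projective space of $\C^n/\C(1,\ldots,1)$, and let $U\subset\PP$ be the complement of the hyperplanes $t_\mu=t_\nu$. Then $Y_a\to U$ is an \'etale double cover. Let $\omega_0$ be the contraction of $dt_1\wedge\cdots\wedge dt_n$ with $\sum\partial_\mu$ and $\sum t_\mu\partial_\mu$. It is a nowhere vanishing section of $K_\PP(n-1)$. Both $\omega_0$ and $\Delta$ transform by the sign character of $G_a$. So the regular top forms on $Y_a$ which are $G_a$-invariant and odd under the involution are exactly the forms
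\[
\omega=P\,\Delta\,\omega_0/y,
\]
where $P$ is a $G_a$-invariant, translation-invariant rational function with poles only on the hyperplanes. By (\ref{phicount}), $P$ must be homogeneous of degree $-\phi(a)$.

A top form extends holomorphically to $\overline Y_a$ if and only if it is square-integrable. We test this on the wonderful compactification $\overline U=\overline{\mathcal M}_{0,n+1}$ of $U$ \cite{DCP}, obtained by blowing up the diagonals in $\PP$. Its boundary has simple normal crossings, with one component $D_I$ for each $I$ with $2\le|I|<n$, and the valuation of $D_I$ is $\ord_I$. The diagonal of $I$ has codimension $|I|-1$, so $\omega_0$ vanishes to order $|I|-2$ along $D_I$. Let $z_I$ be local equations for the boundary components through a point of $\overline U$. By (\ref{phicount}), the density $|\omega|^2$ is a smooth volume form times
\[
|g|^2\prod_I|z_I|^{2\epsilon_I(P)-2},
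\]
where $g$ is holomorphic and not divisible by any $z_I$. Hence $\omega$ is square-integrable if and only if every $\epsilon_I(P)$ is positive.

It remains to see that these inequalities force $P$ to be a polynomial. Let $|I|=2$. If the two colors differ, then $\ord_IP>-1$. If they agree, then $\ord_IP>-2$, and $\ord_IP$ is even because $P$ is invariant under the transposition. In both cases $\ord_IP\ge0$.
\end{proof}

\section{The Leading Term of a Coefficient}

\begin{prop}\label{lead}
Let $|a|=n\ge2$. Suppose that $h_b\in\cR$ and $\lev h_b\le\max(|b|-2,0)$ for all $b\le a$ with $b\neq a$. Then $K_a:=c_a-qh_a$ lies in $\cR$ and has level at most $n-2$. If $n\ge3$, then
\begin{equation}\label{leadformula}
E_{n-2}(K_a)=(-1)^n\,s_a\,uv(uv-1)\,u^{n-2}.
\end{equation}
\end{prop}

\begin{proof}
The function $K_a$ is the sum in (\ref{decomp}) over types with $k\ge2$, and these involve only vectors $b_s\ne a$. So $K_a\in\cR$, by Lemmas \ref{hodge} and \ref{strata}.

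Suppose that a type has some $|b_s|\ge2$. We have $\sum_sd_s(|b_s|-1)=n-k$. By (\ref{levelrules}), the contribution of this type has level at most
\[
(k-2)+\sum_{|b_s|\ge2}d_s(|b_s|-2)\le(k-2)+(n-k)-1=n-3.
\]

In the remaining types every $b_s$ is a basis vector. They have $k=n$, their weights equal $1$, and they correspond to the conjugacy classes of $G_a$. If $\deg\Phi$ is odd, they contribute $0$, and also $s_a=0$. If $\deg\Phi$ is even, summing (\ref{traceformula}) over the conjugacy classes projects onto the invariants. Their total contribution is then
\[
q(q-1)\sum_i(-1)^i\Tr\big(\Frob_q\,\big|\,H_c^i(Y_{a,\overline\Q},\Q_\ell)^{-,G_a}\big),
\]
which has level at most $n-2$. The boundary $\overline Y_a\setminus Y_a$ has dimension at most $n-3$, so replacing $Y_a$ by $\overline Y_a$ does not change $E_{n-2}$. On $\overline Y_a$, the only Hodge type $(k,k')$ with $k-k'=n-2$ is $(n-2,0)$. Proposition \ref{forms} now gives (\ref{leadformula}).
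\end{proof}

\begin{cor}\label{polylead}
For a polynomial system of weights, all $c_a$ lie in $\cR$. If $|a|\ge3$ and $s_a>0$, then $\lev c_a=|a|-2$.
\end{cor}

\begin{proof}
All the $h_b$, including $h_a$, have level at most $0$.
\end{proof}

\begin{prop}\label{axlead}
For the axiomatic system, $h_a$ and $c_a$ lie in $\cR$ and have level at most $\max(|a|-2,0)$. If $|a|=n\ge3$, then
\begin{equation}\label{axformula}
E_{n-2}(h_a)=(-1)^ns_a\,u^{n-2},\qquad E_{n-2}(c_a)=(-1)^ns_a\,(uv)^2u^{n-2}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n=|a|$, the cases $n\le1$ being clear. For $n\ge2$ and fixed $q$, consider
\[
K_a(q^d)=c_a(q^d)-q^dh_a(q^d)
\]
as a function of $d\ge1$. By Axioms \ref{lg} and \ref{dom}, the first term on the right is a combination of exponentials $\gamma^d$ with $|\gamma|>q^{(n+1)/2}$. The second is a combination of exponentials with $|\gamma|<q^{(n+1)/2}$. Distinct exponentials are linearly independent, so $K_a$ determines both terms. Since $K_a$ involves only weights of smaller height, this also proves that the axiomatic system is unique.

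By the inductive hypothesis, Proposition \ref{lead} applies. Write $K_a=\sum\lambda_Vt_V$. Outside finitely many characteristics, the preceding paragraph shows that $c_a$ is the part of this sum with $V$ of weight greater than $n+1$, and $-qh_a$ is the part with weight less than $n+1$. So both lie in $\cR$, and their Hodge polynomials are the parts of $E(K_a)$ of total degree greater than and less than $n+1$. This gives the bound on the level. The two terms of (\ref{leadformula}) have total degrees $n+2$ and $n$, which gives (\ref{axformula}).
\end{proof}

\chapter{Constructing Admissible Polynomials}

\section{A Descent Lemma}

\begin{lemma}\label{descent}
Let $P\ne0$ be a $G_a$-invariant polynomial. Suppose that $I$ is minimal among the sets of at least two indices with $\epsilon_I(P)\le0$. Then $|I|\ge3$, $\epsilon_I(P)=0$, and $s_{\beta(I)}>0$.
\end{lemma}

\begin{proof}
Put $\beta=\beta(I)$, $m=|I|$ and $d=\ord_IP$. Since $\phi$ is positive in height $2$, we have $m\ge3$.

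Substitute $t_\mu=z+\lambda w_\mu$ for $\mu\in I$, and expand in powers of $\lambda$. The lowest term is $\lambda^dP_d$, where $P_d\neq 0$ is homogeneous of degree $d$ in the $w_\mu$ and invariant under $G_\beta$. It is also translation-invariant in the $w_\mu$, because translating them by $c$ amounts to replacing $z$ by $z+\lambda c$, which does not change the lowest term. Specialize $z$ and the remaining $t_\nu$ so that $P_d$ becomes a nonzero polynomial $R(w)$.

For $J\subset I$, each of these operations preserves membership in a given power of the ideal of the diagonal of $J$. Thus $\ord_JR\ge\ord_JP$. By the minimality of $I$,
\begin{equation}\label{proper}
\epsilon_J(R)\ge\tfrac12\qquad\text{for all }J\subsetneq I\text{ with }|J|\ge2.
\end{equation}
To conclude that $R$ is admissible, we must show that $\phi(\beta)+d=0$.

Let $d_\mu$ be the degree of $R$ in $w_\mu$. Writing $R$ in terms of the differences $w_\nu-w_{\nu_0}$, for a fixed $\nu_0\ne\mu$, we see that $\ord_{I\setminus\{\mu\}}R=d-d_\mu$. The polynomials of degree at most $d_\mu$ in each $w_\mu$ form a finite-dimensional representation of $\mathfrak{sl}_2$, with raising operator $\sum\partial/\partial w_\mu$. In it, $R$ is a highest weight vector of weight $\sum d_\mu-2d$. Hence $\sum d_\mu\ge2d$. Combining this with (\ref{average}) and (\ref{proper}),
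\[
\frac m2\le\sum_{\mu\in I}\epsilon_{I\setminus\{\mu\}}(R)=(m-2)(\phi(\beta)+1)+md-\sum_\mu d_\mu\le(m-2)(\phi(\beta)+d+1).
\]
Therefore $\phi(\beta)+d>-\frac12$. This number is $\epsilon_I(P)$, which lies in $\frac12\Z$ and is not positive. So it is $0$.
\end{proof}

Call $a\in\Lambda^+$ \emph{critical} if it is minimal among the vectors of $\Lambda^+$ with height at least $2$ and $\phi\le0$.

\begin{prop}\label{critical}
Every wild graph has a critical vector. If $a$ is critical, then $|a|\ge3$, $\phi(a)=0$, $s_a=1$, and $(a,e_i)$ is odd for some $i$.
\end{prop}

\begin{proof}
A wild graph has a vector $b$ with $T(b)<0$. Replacing its coordinates by their absolute values does not increase $T$, so we may take $b\in\Lambda^+$. Then $\phi(Nb)<0$ for large $N$, and critical vectors exist.

Let $a$ be critical. Lemma \ref{descent}, with $P=1$ and $I$ the set of all indices, gives $|a|\ge3$, $\phi(a)=0$ and $s_a>0$. Admissible polynomials have degree $0$, so $s_a=1$. If $a_i>0$, minimality and (\ref{average}) give $(a,e_i)<0$. If all these numbers were even, we would have $2T(a)=\sum a_i(a,e_i)\le-2|a|$, and so $\phi(a)\le-1$.
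\end{proof}

With Corollary \ref{polylead}, this already shows that the four axioms have no solution for a wild graph. For the full theorem we need $s_a>0$ for infinitely many $a$.

\section{Fractional Powers of the Resultant}

The next lemma gives a polynomial which behaves like $\prod(z_\mu-z'_\nu)^\theta$, with a loss in each order of vanishing that is only linear in the number of points.

\begin{lemma}\label{fractional}
Let $\theta>0$ be rational and let $N,M\ge2$. There is a nonzero homogeneous polynomial $F(z_1,\ldots,z_N,z_1',\ldots,z_M')$ of degree $\lfloor\theta NM\rfloor$, translation-invariant and symmetric in each of the two sets of variables, such that
\begin{equation}\label{fracorder}
\ord_IF>\theta m\kappa-m-\kappa+1
\end{equation}
whenever $I$ consists of $m\ge1$ of the $z_\mu$ and $\kappa\ge1$ of the $z'_\nu$.
\end{lemma}

\begin{proof}
Let $\PP$ be the projective space of $\C^{N+M}/\C(1,\ldots,1)$, of dimension $\rho=N+M-2$. Let $D$ be $\theta$ times the sum of the hyperplanes $z_\mu=z'_\nu$, let $\cJ$ be its multiplier ideal, and put $d=\lfloor\theta NM\rfloor$.

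Nadel's theorem \cite[Theorem 9.4.8]{La} states that $\mathcal O(K_\PP+L)\otimes\cJ$ has no higher cohomology if $L$ is an integral divisor with $L-D$ nef and big. Hence $H^i(\PP,\cJ(k))=0$ for $i>0$ and $k\ge d-\rho$. So $\cJ$ is $d$-regular, and $\cJ(d)$ is generated by global sections, by Mumford's theorem \cite[Section 1.8]{La}.

The point with all $z_\mu=0$ and all $z_\nu'=1$ does not lie on $D$, so some section of $\cJ(d)$ is nonzero there. Permutations of the $z_\mu$ and of the $z'_\nu$ preserve $\cJ$ and fix this vector. The average $F$ of the section over these permutations is therefore a nonzero symmetric section of $\cJ(d)$.

If $I$ contains all the variables, then $\ord_IF=d$ and (\ref{fracorder}) is clear. Otherwise the diagonal of $I$ is a linear subspace of $\PP$ of codimension $m+\kappa-1$, along which $D$ has multiplicity $\theta m\kappa$. Its blowup has discrepancy $m+\kappa-2$. The definition of the multiplier ideal gives $\ord_IF\ge\lfloor\theta m\kappa\rfloor-(m+\kappa-2)$, which implies (\ref{fracorder}).
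\end{proof}

\section{Admissible Polynomials of Large Height}

\begin{thm}\label{infinite}
If $\Gamma$ is wild, then $s_a>0$ for infinitely many $a$.
\end{thm}

\begin{proof}
Choose $\Gamma_0$, $\delta$ and $j$ as in Section \ref{lattices}, and a vertex $j'$ outside $\Gamma_0$ adjacent to it. For $b$ supported on $\Gamma_0$, put $A(b)=\sum_{i\sim j'}b_i$. Then $A(\delta)\ge1$.

Every vector supported on $\Gamma_0\cup\{j'\}$ can be written as
\[
\beta=m\delta+\gamma+\kappa e_{j'},\qquad m=\beta_j,\quad\kappa=\beta_{j'},
\]
where $\gamma\in\Lambda$ is supported on $\Gamma_0\setminus\{j\}$. In these coordinates,
\begin{equation}\label{phicoords}
2\phi(\beta)+2=\big(T(\gamma)+|\gamma|-\kappa A(\gamma)\big)+\kappa^2+\kappa+\big(|\delta|-\kappa A(\delta)\big)m.
\end{equation}
Since $T$ is positive definite on $\Gamma_0\setminus\{j\}$, there is a positive integer $C$ such that
\begin{equation}\label{constant}
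T(\gamma)+|\gamma|-\kappa A(\gamma)\ge-C\kappa^2\qquad\text{for all }\gamma\text{ and all }\kappa\ge1.
\end{equation}

Fix an integer $K\ge2$. We will find $\beta$ with $s_\beta>0$ and $\beta_{j'}>K$. Put
\[
\eta=\frac1{2K},\qquad\theta=\frac{A(\delta)}2-\eta>0,\qquad a=N\delta+Me_{j'},
\]
with $N$ and $M$ to be chosen. Let $z_1,\ldots,z_N$ be the variables of color $j$, and $z_1',\ldots,z_M'$ those of color $j'$. With $F$ as in Lemma \ref{fractional}, set
\[
P=F\cdot\prod_{\mu<\nu}(z'_\mu-z'_\nu)^{2C}.
\]
This is a nonzero $G_a$-invariant polynomial, independent of the variables of the other colors.

We claim that $\epsilon_I(P)>0$ for every set $I$ of at least two indices such that $\beta=\beta(I)$ has $\kappa\le K$. There are three cases.

\emph{Case $\kappa=0$.} Here $T(\beta)\ge0$, so $\phi(\beta)>0$ if $|\beta|\ge3$. We know that $\phi(\beta)>0$ if $|\beta|=2$.

\emph{Case $\kappa=1$.} Write $\beta=b+e_{j'}$, with $b\ne0$ in $\Lambda^+$. Then
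\[
2\phi(\beta)=T(b)+\big(|b|-A(b)\big),
\]
and both terms are nonnegative. So $\phi(\beta)>0$ unless $b=m\delta$ with $m\ge1$ and $A(\delta)=|\delta|$. In that case $\phi(\beta)=0$ and $\theta\ge\frac32-\frac14>1$, so (\ref{fracorder}) gives $\ord_IF>(\theta-1)m>0$.

\emph{Case $2\le\kappa\le K$.} We have
\[
\ord_IP\ge\theta m\kappa-m-\kappa+1+C\kappa(\kappa-1).
\]
This follows from (\ref{fracorder}) if $m\ge1$, and from $\ord_IF\ge0$ if $m=0$. Adding the bound for $\phi(\beta)$ given by (\ref{phicoords}) and (\ref{constant}), we obtain
\[
\epsilon_I(P)\ge\Big(\frac{|\delta|}2-1-\eta\kappa\Big)m+\frac{\kappa^2-\kappa}2+C\Big(\kappa(\kappa-1)-\frac{\kappa^2}2\Big).
\]
The first term is nonnegative, because $|\delta|\ge3$ and $\eta\kappa\le\frac12$. The second is positive and the third is nonnegative. This proves the claim.

Now let $I_0$ be the set of all indices. Then $\ord_{I_0}P=\deg P$, and (\ref{phicoords}) gives
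\[
\epsilon_{I_0}(P)\le\Big(\frac{|\delta|}2-\eta M\Big)N+\frac{M^2+M}2+CM(M-1).
\]
Choose $M>K|\delta|$, so that the coefficient of $N$ is negative. Then choose $N$ so large that $\epsilon_{I_0}(P)<0$. There is now a minimal set $I$ with $\epsilon_I(P)\le0$. By the claim, $\beta(I)_{j'}>K$. By Lemma \ref{descent}, $s_{\beta(I)}>0$.
\end{proof}

\section{Proof of the Main Theorem}

Let $\Gamma$ be wild. By Theorem \ref{infinite}, there are vectors $a$ of arbitrarily large height with $s_a>0$. For each of them, Corollary \ref{polylead} shows that $c_a$ has level $|a|-2$ for every polynomial system. Proposition \ref{axlead} shows that $h_a$ and $c_a$ have level $|a|-2$ for the axiomatic system. Elements of distinct levels are linearly independent over $\C(q)$, so all three spans are infinite-dimensional.

A solution of the four axioms would be a polynomial system in which every $c_a$ is a polynomial. So there is none for wild $\Gamma$, while Theorem \ref{tame} provides one for tame $\Gamma$. This completes the proof of Theorem \ref{main}. \qed

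\chapter{Consequences and Examples}

\section{The Eisenstein Conjecture}

In the normalization used here, the Chinta-Gunnells average has coefficients in $\Z[q,q^{-1}]$ and constant term $1$; see the construction in \cite[Section 3.2]{W1}. The formula of Patnaik and Pusk\'as \cite{PaPu} for the Whittaker function on the double cover multiplies this average by a series in the monomials $\x^{2b}$. Whitehead's affine series differ from the average by a series in $\x^\delta$. Both kinds of factor are supported on the lattice
\[
\Lambda_0=\{b\in\Lambda:(b,e_i)\text{ is even for all }i\}.
\]
For wild graphs, no factor of this kind relates the two constructions.

\begin{cor}\label{eis}
Let $\Gamma$ be wild, and let $Z_p$ be the axiomatic $p$-part. There is no factorization $Z_p=B\cdot W$ in which $W$ is a power series with constant term $1$ and coefficients in $\C[q,q^{-1}]$, and $B$ is a power series supported on $\Lambda_0$ whose coefficients are arbitrary functions of $q$.
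\end{cor}

\begin{proof}
Let a superscript $0$ denote the part of a series supported on $\Lambda_0$. A factorization would give $Z_p^0=B\,W^0$, and hence $Z_p=Z_p^0\cdot(W/W^0)$. The series $W/W^0$ has coefficients in $\C[q,q^{-1}]$.

Let $a$ be a critical vector. By Proposition \ref{critical}, $a\notin\Lambda_0$. Comparing coefficients of $\x^a$ therefore expresses $h_a$ as a $\C[q,q^{-1}]$-linear combination of functions $h_b$ with $|b|<|a|$. By Proposition \ref{axlead}, such a combination has level at most $|a|-3$. But $s_a=1$, so $h_a$ has level $|a|-2$.
\end{proof}

\section{The Fifth Moment and $E_{10}$}

For a star with $k$ leaves, write $a=(m;b_1,\ldots,b_k)$, with the central coordinate first. Then
\[
2\phi(a)+2=m^2+m+\sum_ib_i(b_i+1-m).
\]
The vector $(2g+1;g,\ldots,g)$ has $\phi=0$ exactly when $kg=4g+6$. The solutions are
\[
(k,g)=(10,1),\ (7,2),\ (6,3),\ (5,6).
\]
The first vector is critical, of height $13$. For it, (\ref{axformula}) predicts $E_{11}(c_a)=-(uv)^2u^{11}$, in agreement with the term $-q^2\tau(q)$ in (\ref{tau}).

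Now let $k=5$. If $m\le1$ and $|a|\ge2$, then $\phi(a)>0$. For $m\ge2$, the minimum of $2\phi+2$ over the $b_i$ is $m^2+m-5\lfloor(m-1)^2/4\rfloor$:
\begin{center}
\begin{tabular}{c|cccccccccccc}
$m$ & 2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
minimum & 6&7&10&10&12&11&12&10&10&7&6&2
\end{tabular}
\end{center}
For $m=13$ the minimum is attained only when all $b_i=6$. So $(13;6,6,6,6,6)$ is critical. This coefficient of the fifth moment series, which comes from hyperelliptic curves of genus $6$, has level $41$ for the axiomatic weights and for every polynomial system of weights.

For $E_{10}$, list the nine vertices of the long chain first, and then the vertex attached to the seventh of them. The vector
\[
\varrho=(30,61,93,126,160,195,231,153,76,115)
\]
has height $1240$ and satisfies $(\varrho,e_i)=-1$ for all $i$. Hence $\phi(2\varrho)=-1$, and $\phi(2\varrho-e_i)=0$ by (\ref{average}). So the $E_{10}$ series has a nonpolynomial coefficient of height at most $2479$.

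\end{document}
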